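\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\dup{\mathrm{d}}

\begin{document}

\title{A Short Proof Of The First Eigenvalue Asymptotics\\
For The Clamped Rectangular Plate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Owen determined the first two terms in the expansion of the lowest eigenvalue
of the biharmonic operator on a rectangle whose length tends to infinity. We
give a short proof of his formula, with an explicit remainder valid for every
aspect ratio. The lower bound comes from projecting onto the fundamental mode
of the clamped beam, and the upper bound from a single trigonometric
polynomial. The same inequalities improve his estimates for the negative part
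of the groundstate by one power of the length.
\end{abstract}

\section{Introduction}

The eigenvalues of a clamped rectangular plate cannot be found by separating
variables, so their dependence on the side lengths has to be studied through
estimates. Let $I=[-\frac12,\frac12]$ and $R_h=[0,h]\times I$, where $h\geq1$.
The first eigenvalue of $\Delta^2$ on $R_h$ with Dirichlet boundary conditions
is
\begin{equation}\label{eqn:rr}
  \mu_1(h)=\min_{0\neq u\in W^{2,2}_0(R_h)}\frac{Q(u)}{\|u\|^2},
  \qquad Q(u)=\int_{R_h}|\Delta u|^2 .
\end{equation}
All functions are real, and unmarked norms and inner products are those of
$L^2$ on the domain of the function concerned.
Owen~\cite[theorem 12]{Owen} proved that
\begin{equation}\label{eqn:owen}
  \mu_1(h)=c^4+2dc^2\pi^2h^{-2}+O(h^{-3})
\end{equation}
as $h\rightarrow\infty$. Here $c\approx4.73004$ is the least positive root of
$\cosh c\cos c=1$, and
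\begin{equation}\label{eqn:d}
  d=\frac{2\tanh c\tan c-c\tanh c-c\tan c}{c\tanh c-c\tan c}\approx0.54988 .
\end{equation}

His proof rests on the family of operators
$\dup^4/\dup x^4-2\alpha\,\dup^2/\dup x^2$. He expands the first eigenvalue
and its derivative both as $\alpha\rightarrow0$ and as
$\alpha\rightarrow\infty$, the latter by analysing a transcendental equation.
He then minimises $Q$ over all product functions, which requires an existence
argument and leads to a nonlinear equation for $\alpha$. More recently
Bakharev and Nazarov~\cite{BakhNaza} have constructed asymptotic expansions of
eigenvalues and eigenfunctions for long clamped plates, including rectangles
and T-junctions. Buoso and Freitas~\cite{BuosFrei} applied Owen's lower bound
to the optimisation of rectangles of given area. They also gave an elementary
estimate which in our scaling reads
$\mu_1(h)\geq c^4+2\pi^4h^{-2}+c^4h^{-4}$, but its second coefficient is
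smaller than that in~\eqref{eqn:owen}.

We prove directly that
\[ 0\leq\mu_1(h)-c^4-2dc^2\pi^2h^{-2}\leq(4dc^2\pi^2+10\pi^4)h^{-3} \]
for every $h\geq1$. See theorem~\ref{thm:main}. The only fourth order equation
we solve is that of the clamped beam, and no perturbation theory or asymptotic
expansion is used. For the lower bound we split off the component of $u$ along
the first beam mode $g$, and absorb the one cross term by the Cauchy--Schwarz
inequality. For the upper bound we correct the slope of $\sin(\pi x/h)$ at the
ends of the rectangle by sharing it equally among about $h$ higher harmonics.
The energy can then be read off from orthogonality.

The ingredients have familiar sources. Splitting off the lowest transverse
mode is a standard device for thin domains; see for
example~\cite{FrieSolo}. Beam modes are classical test functions for
plates~\cite{Youn}, and so are trigonometric series whose coefficients are
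constrained to satisfy the clamping conditions~\cite{BudiHu}. Owen
himself observed in~\cite[note 13]{Owen} that $\sin(\pi x/h)g(y)$ formally has
the correct energy, although it is not an admissible test function.

Our bounds are chosen for simplicity. Owen's implicit bounds are numerically
much sharper, differing by at most about $0.72\%$, and they confine the
coefficient of $h^{-3}$ to a narrower range. On the other hand our lower bound
carries more information about the groundstate, which is known to change sign
near the corners~\cite{KozlKondMazy}. For a normalised groundstate Owen bounded
the $L^2$ and $L^\infty$ norms of the negative part by $O(h^{-1/2})$, and asked
for a better $L^\infty$ estimate~\cite[corollary 14 and note 15]{Owen}. In
corollary~\ref{thm:neg} we obtain $O(h^{-3/2})$ for both.

\section{The Clamped Beam}

Let $A$ be the operator $\dup^4/\dup y^4$ in $L^2(I)$ with form domain
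$W^{2,2}_0(I)$. Put $g=p-q$, where
\[ p(y)=\frac{\cosh cy}{\cosh(c/2)},\qquad q(y)=\frac{\cos cy}{\cos(c/2)}. \]
The following facts are classical, but we include their proofs.

\begin{lemma}\label{thm:beam}\leavevmode
\begin{enumerate}
\item[(i)] The function $g$ lies in $W^{2,2}_0(I)$ and satisfies
  $g''''=c^4g$. If $v\in W^{2,2}_0(I)$ is orthogonal to $g$ then
  $\|v''\|^2\geq6c^4\|v\|^2$.
\item[(ii)] We have $\|g\|=1$, $\|g'\|^2=dc^2$ and $\|g''\|=c^2$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of (i)]
Since $A$ is positive, has compact resolvent and commutes with reflection, it
has an orthonormal basis of even and odd eigenfunctions. Write an eigenvalue as
$(2\theta)^4$ with $\theta>0$. An even eigenfunction is a combination of
$\cosh2\theta y$ and $\cos2\theta y$, and an odd one of $\sinh2\theta y$ and
$\sin2\theta y$. The two boundary conditions at $y=\frac12$ can be met, in each
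case by a function unique up to a factor, precisely when
\[ \tan\theta=-\tanh\theta\quad\text{(even)},\qquad
   \tan\theta=\tanh\theta\quad\text{(odd)}. \]
Together these equations are equivalent to $\cosh2\theta\cos2\theta=1$.

There is no root in $(0,\pi/2)$, where $\tan\theta>\tanh\theta$. On
$(\pi/2,\pi)$ only the even equation can hold. There $\tan\theta+\tanh\theta$
increases from $-\infty$ and is positive at $2.4$, so it has exactly one zero.
This zero is $c/2<2.4$, and its eigenfunction is $g$. There is no root in
$[\pi,3.8]$, where $0\leq\tan\theta<0.8<\tanh\theta$. All other eigenvalues
therefore exceed $7.6^4>6\cdot4.8^4>6c^4$.
\end{proof}

\begin{proof}[Proof of (ii)]
Put $t=\tanh(c/2)=-\tan(c/2)$. We have $g''=c^2(p+q)$, while
$\|g''\|=c^2\|g\|$ by (i). Thus $\|p+q\|=\|p-q\|$, that is, $\ip pq=0$.
Integration gives
\[ \|p\|^2=\frac{1-t^2}2+\frac tc,\qquad\|q\|^2=\frac{1+t^2}2-\frac tc. \]
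Hence $\|g\|=1$, $\|g''\|=c^2$ and
\[ \|g'\|^2=-\ip g{g''}=c^2(\|q\|^2-\|p\|^2)=c^2(t^2-2t/c). \]
Finally $\coth c=(t^2+1)/(2t)$ and $\cot c=(t^2-1)/(2t)$, so~\eqref{eqn:d}
becomes
\[ d=\frac{2-c(\cot c+\coth c)}{c(\cot c-\coth c)}=\frac{2-ct}{-c/t}
   =t^2-2t/c.\qedhere \]
\end{proof}

Write $(f\otimes g)(x,y)=f(x)g(y)$. For $f\in W^{2,2}_0([0,h])$, part (ii) and
an integration by parts in each variable give
\begin{equation}\label{eqn:prod}
  Q(f\otimes g)=\|f''\|^2+2dc^2\|f'\|^2+c^4\|f\|^2 .
\end{equation}
From now on we put
\[ k=\pi/h,\qquad\lambda=c^4+2dc^2k^2 . \]

\section{The Lower Bound}

Given $u\in W^{2,2}_0(R_h)$, define
\begin{equation}\label{eqn:split}
  f(x)=\int_Iu(x,y)g(y)\,\dup y,\qquad w=u-f\otimes g .
\end{equation}
Then $f\in W^{2,2}_0([0,h])$, $w\in W^{2,2}_0(R_h)$ and
$\|u\|^2=\|f\|^2+\|w\|^2$.

\begin{theorem}\label{thm:lower}
For every $h\geq1$ and $u\in W^{2,2}_0(R_h)$,
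\begin{equation}\label{eqn:lower}
  Q(u)-\lambda\|u\|^2\geq2dc^2\big(\|f'\|^2-k^2\|f\|^2\big)+\tfrac1{12}Q(w).
\end{equation}
In particular $\mu_1(h)\geq\lambda$.
\end{theorem}

\begin{proof}
By density we may assume that $u$ is smooth and compactly supported in the
interior of $R_h$. For each $x$ the function $w(x,\cdot)$ is orthogonal to $g$.
Integration by parts and lemma~\ref{thm:beam} (i) therefore give
\begin{equation}\label{eqn:gap}
  Q(w)=\|w_{xx}\|^2+2\|w_{xy}\|^2+\|w_{yy}\|^2\geq6c^4\|w\|^2 .
\end{equation}
The same orthogonality shows that
\[ \ip{f''\otimes g}{w_{xx}}=0,\qquad
   \ip{f\otimes g''}{w_{yy}}=c^4\ip{f\otimes g}w=0 . \]
The other two terms in $\ip{\Delta(f\otimes g)}{\Delta w}$ are
$\ip{f''\otimes g}{w_{yy}}$ and $\ip{f\otimes g''}{w_{xx}}$, and each equals
$\ip{f''\otimes g''}w$. Thus
\[ Q(u)=Q(f\otimes g)+4\ip{f''\otimes g''}w+Q(w). \]
Since $\|g''\|=c^2$, the cross term satisfies
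\[ 4|\ip{f''\otimes g''}w|\leq4c^2\|f''\|\,\|w\|\leq\|f''\|^2+4c^4\|w\|^2 . \]
The term $\|f''\|^2$ cancels against the one in~\eqref{eqn:prod}, leaving
\[ Q(u)-\lambda\|u\|^2\geq2dc^2\big(\|f'\|^2-k^2\|f\|^2\big)
   +Q(w)-(4c^4+\lambda)\|w\|^2 . \]
Now $4dk^2\leq4d\pi^2<22<c^2$, so $\lambda\leq\frac32c^4$.
By~\eqref{eqn:gap} we have $(4c^4+\lambda)\|w\|^2\leq\frac{11}{12}Q(w)$, which
proves~\eqref{eqn:lower}. Its right hand side is non-negative by Wirtinger's
inequality $\|f'\|\geq k\|f\|$.
\end{proof}

\section{The Upper Bound}

\begin{theorem}\label{thm:upper}
For every $h\geq1$,
\[ \mu_1(h)\leq\lambda+(4dc^2\pi^2+10\pi^4)h^{-3}. \]
\end{theorem}

\begin{proof}
Let $N=\lfloor h\rfloor$, so that $h/2\leq N\leq h$, and take
\[ f(x)=\sin kx-\frac1N\sum_{j=1}^N\frac{\sin\big((2j+1)kx\big)}{2j+1}. \]
Both $f$ and $f'$ vanish at $0$ and at $h$, so
$f\otimes g\in W^{2,2}_0(R_h)$. The functions $\sin mkx$, $m\geq1$, are
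orthogonal on $[0,h]$ with squared norm $h/2$, and so are the functions
$\cos mkx$. In particular $\|f\|^2\geq h/2$. Using~\eqref{eqn:rr},
\eqref{eqn:prod} and $2j+1\leq3N$, we obtain
\begin{align*}
  \mu_1(h)-c^4&\leq\frac2h\big(2dc^2\|f'\|^2+\|f''\|^2\big)\\
  &=2dc^2k^2\Big(1+\frac1N\Big)
    +k^4\Big(1+\frac1{N^2}\sum_{j=1}^N(2j+1)^2\Big)\\
  &\leq2dc^2k^2+\frac{2dc^2k^2}N+10Nk^4 .
\end{align*}
The last two terms are at most $4dc^2\pi^2h^{-3}$ and $10\pi^4h^{-3}$
respectively.
\end{proof}

\section{Asymptotic Estimates}

Theorems~\ref{thm:lower} and~\ref{thm:upper} together are Owen's formula, in
the following explicit form.

\begin{theorem}\label{thm:main}
For every $h\geq1$,
\[ 0\leq\mu_1(h)-c^4-2dc^2\pi^2h^{-2}\leq(4dc^2\pi^2+10\pi^4)h^{-3}. \]
In particular $\mu_1(h)=c^4+2dc^2\pi^2h^{-2}+O(h^{-3})$ as
$h\rightarrow\infty$.\hfill$\Box$
\end{theorem}

This completes the proof of the main result. We finish by using the terms
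discarded from~\eqref{eqn:lower} to estimate the negative part
$u^-=\max(-u,0)$ of a groundstate.

\begin{corollary}\label{thm:neg}
Let $u$ be an eigenfunction for $\mu_1(h)$ with $\|u\|=1$. For large $h$ it is
non-zero at the centre of $R_h$. If its sign is chosen to be positive there,
then as $h\rightarrow\infty$
\[ \|u^-\|+\|u^-\|_\infty=O(h^{-3/2}),\qquad
   \frac{\|u^-\|_\infty}{\|u\|_\infty}=O(h^{-1}). \]
\end{corollary}

\begin{proof}
Decompose $u$ as in~\eqref{eqn:split}. By theorem~\ref{thm:upper}, both
non-negative terms on the right of~\eqref{eqn:lower} are $O(h^{-3})$. Extend
$w$ by zero to $\mathbb R^2$. Then~\eqref{eqn:gap} and the Sobolev embedding
$W^{2,2}(\mathbb R^2)\subset L^\infty(\mathbb R^2)$ give
\begin{equation}\label{eqn:w}
  \|w\|+\|w\|_\infty=O(h^{-3/2}).
\end{equation}

Write $f=a\sin kx+r$ with $r$ orthogonal to $\sin kx$, and choose the sign of
$u$ so that $a\geq0$. The sine expansion of $r$ shows that
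$\|r'\|\geq2k\|r\|$, so
\[ \tfrac34\|r'\|^2\leq\|r'\|^2-k^2\|r\|^2=\|f'\|^2-k^2\|f\|^2 . \]
Hence $\|r'\|\leq Ch^{-3/2}$ with $C$ independent of $h$, and
$\|r\|^2=O(h^{-1})$. It follows that
$a^2h/2=1-\|r\|^2-\|w\|^2\rightarrow1$, so $a\geq h^{-1/2}$ for large $h$. Put
$\delta=\min(x,h-x)$. Since $\sin kx\geq2\delta/h$ and
$|r(x)|\leq\delta^{1/2}\|r'\|$,
\begin{equation}\label{eqn:f}
  f(x)\geq h^{-3/2}\big(2\delta-C\delta^{1/2}\big).
\end{equation}
Thus $f^-$ vanishes outside two intervals of length $C^2/4$, and on them it is
at most $C^2h^{-3/2}$.

The function $g$ is positive in the interior of $I$. Indeed $\pi/2<c/2<\pi$,
so on $(0,\frac12]$
\[ c^{-3}g'''(y)=\frac{\sinh cy}{\cosh(c/2)}-\frac{\sin cy}{\cos(c/2)}>0 . \]
Hence $g'$ is strictly convex on $[0,\frac12]$ and vanishes at both ends, and
the even function $g$ decreases strictly on this interval to $g(\frac12)=0$.

We conclude that $u^-\leq f^-\otimes g+|w|$, which gives the first estimate.
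By~\eqref{eqn:w} and~\eqref{eqn:f} we also have
$u(h/2,0)\geq\frac12g(0)h^{-1/2}$ for large $h$. This identifies our choice of
sign and gives the second estimate.
\end{proof}

\end{document}
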